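\documentclass[12pt]{article}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\algQ}{\overline{\mathbb{Q}}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{On genus-one Belyi pairs with large fields of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Molyakov says that an elliptic curve over $\algQ$ without complex multiplication carries Belyi functions whose fields of definition all have degree at least $m$ over the field of moduli, for any given $m$. We give a short elementary proof. The functions are written down by a formula, and the bound follows from the relation between inertia and Frobenius at a single prime. The proof also applies to curves with complex multiplication.
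\end{abstract}

\section{Introduction}
A \textit{Belyi function} on a curve $X$ is a non-constant map $\beta:X\to\bbP^1$ with no critical values other than $0,1,\infty$. Such functions exist on every curve over $\algQ$ \cite{B79}, and the group $\Gal(\algQ/\bbQ)$ permutes the isomorphism classes of \textit{Belyi pairs} $(X,\beta)$. The stabilizer of a class determines a number field, the \textit{absolute field of moduli} of the pair.

A pair can always be defined over this field if it is regular or has no automorphisms \cite{DD97}. In general it cannot \cite{C94,CG94}, although in genus zero a quadratic extension is always enough \cite{C94}. Molyakov \cite[Theorem 2]{Mol} discovered that in genus one there is no bound on the degree of the extension needed, even if one fixes the underlying curve, which he takes to be non-CM. We give a simpler proof of his theorem, and it requires no assumption on the curve. The result is Theorem~\ref{main} below:

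\begin{theorem*}
For every elliptic curve $E$ over $\algQ$ and every integer $m\geq 1$, there is a Belyi function $\beta:E\to\bbP^1_{\algQ}$ such that each field of definition of $(E,\beta)$ has degree at least $m$ over the absolute field of moduli.
\end{theorem*}

The construction takes a point $P\in E$ of prime order $p\geq\max(m,5)$ and an auxiliary prime $\ell$. We put
$$\beta(z)=h\Big(\sum_{j=0}^{p-1}\big(i+e^{2\pi i j/p}\sqrt[p]{\ell}\,\big)\,x(Nz-jP)\Big),$$
where $x$ is the Weierstrass coordinate, $N$ is a large power of $p$, and $h\in\bbQ[t]$ is the polynomial produced by Belyi's algorithm. Conjugating $\sqrt[p]{\ell}$ only translates the argument of $\beta$, so the field of moduli does not see this radical. On the other hand, a model over a field of small degree would turn an inertia element at $\ell$ into a point of order $pN$ on $E$. The action of Frobenius shows that this order is too large.

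The proof in \cite{Mol} passes to the reduced cover of \cite{DE99} and identifies the obstruction to descent with a class in $H^2(G_M,E[m])$, where $G_M$ is the absolute Galois group of a field of moduli. It then realizes a Brauer class of large index as such an obstruction. This step rests on the computation of $H^2(G_M,E)$ by arithmetic duality and on Couveignes' theorem on Belyi functions without automorphisms \cite{C96}. We use none of these tools, and we never have to descend a curve. Besides complex uniformization, the only results quoted are the two textbook facts of Section~\ref{local}. The further results of \cite{Mol}, on realizing arbitrary classes and on the Hasse principle, are not treated here.

Several ideas are taken from earlier work. It is Molyakov's idea to precompose a Belyi function with multiplication by an integer, so that descent becomes a lifting problem for a cocycle; a general lifting criterion of this kind is given by Bresciani \cite{Br}. Lemma~\ref{belyi} is Belyi's original argument, and attaching a cocycle to a model goes back to Weil \cite{W56}. The computation in Proposition~\ref{bound} is of the type used by Lang and Tate \cite{LT58} for torsors of abelian varieties with good reduction (see also \cite[\S2]{Cl}). What we add is the explicit function, whose poles reveal its automorphisms, and the choice of $N$ that allows one prime to supply the whole obstruction.

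\section{Preliminaries}
\subsection{Models and fields of moduli}
\textbf{Notation.} We regard $\algQ$ as a subfield of $\bbC$ and write $G_L=\Gal(\algQ/L)$ for $L\subset\algQ$. Curves are smooth, projective and geometrically connected. A left superscript $\sigma\in G_\bbQ$ means that $\sigma$ is applied to the coefficients of a curve or a morphism. On an elliptic curve, $t_b$ denotes translation by $b$.

\begin{definition}
Let $(X,\beta)$ be a Belyi pair over $\algQ$.
\begin{enumerate}[label=(\roman*)]
\item Its \textit{absolute field of moduli} $M^{abs}$ is the fixed field of the group of those $\sigma\in G_\bbQ$ for which there is an isomorphism $\rho:{}^\sigma\! X\to X$ with $\beta\circ\rho={}^\sigma\!\beta$.
\item A field $L\subset\algQ$ is a \textit{field of definition} if there are a curve $Y$ over $L$, an $L$-morphism $\gamma:Y\to\bbP^1_L$ and an isomorphism $\psi:X\to Y_{\algQ}$ with $\gamma\circ\psi=\beta$.
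\end{enumerate}
\end{definition}

It is immediate that a field of definition contains $M^{abs}$, and that any larger field is again a field of definition.

\subsection{Belyi's polynomials}
We need the fact that Belyi's algorithm \cite{B79} can be carried out with polynomials. For completeness we recall the proof.

\begin{lemma}\label{belyi}
For every finite set $S\subset\algQ$ there is a non-constant polynomial $h\in\bbQ[t]$ such that $h(S)$ and all finite critical values of $h$ lie in $\{0,1\}$.
\end{lemma}
\begin{proof}
For a non-constant $u\in\bbQ[t]$, let $S_u$ be the union of $u(S)$ and the set of finite critical values of $u$. If $h$ works for $S_u$, then $h\circ u$ works for $S$. So we may replace $S$ by $S_u$.

Enlarge $S$ to make it $G_\bbQ$-stable. If it has $r>0$ elements outside $\bbQ$, let $u$ be the monic polynomial of degree $r$ with these roots. Then $S_u$ is $G_\bbQ$-stable and has at most $r-1$ elements outside $\bbQ$. Thus we may assume $S\subset\bbQ$.

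If $\#S\geq3$, after a linear substitution $S$ contains $0$, $1$ and $a/(a+b)$ for some positive integers $a,b$. All critical points of $u=t^a(1-t)^b$ are among these three, and $u(0)=u(1)$. Hence $\#S_u<\#S$. Finally, if $\#S\leq2$, a linear polynomial works.
\end{proof}

\subsection{Inertia and Frobenius}\label{local}
Let $L$ be a number field and $w$ a finite place of $L$, with residue field $\bbF_Q$ of characteristic $\ell$. Extend $w$ to $\algQ$. Let $I\subset G_L$ be the inertia group, and let $\varphi\in G_L$ be a Frobenius element, that is, an element of the decomposition group inducing $t\mapsto t^Q$ on $\overline{\bbF}_Q$.

The first fact is the usual relation in the tame Galois group \cite[Theorem 7.5.3]{NSW}.

\begin{fact}\label{tame}
If $a$ is a continuous homomorphism from $I$ to a finite abelian group of order prime to $\ell$, then $a(\varphi\tau\varphi^{-1})=Q\,a(\tau)$ for all $\tau\in I$.
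\end{fact}

The second combines the injectivity of reduction on torsion points of order prime to $\ell$ with the characteristic equation of Frobenius \cite[VII.3.1, VII.4.1, V.2.3.1]{Sil}.

\begin{fact}\label{good}
Let $E$ be an elliptic curve over $L$ with good reduction $\widetilde E$ at $w$, and put $n=\#\widetilde E(\bbF_Q)$. On the torsion points of $E$ of order prime to $\ell$, the group $I$ acts trivially and $\varphi$ satisfies
$$\varphi^2-(Q+1-n)\varphi+Q=0.$$
\end{fact}

\section{A family of covers of genus one}\label{family}
Let $E$ be an elliptic curve over $\algQ$, given by a Weierstrass equation with coordinates $x,y$. We make the following choices, in this order:
\begin{enumerate}[label=(\roman*)]
\item a prime $p\geq5$ and a point $P\in E$ of order $p$;
\item a number field $K$ over which the equation and $P$ are defined, and which contains $i$ and $\zeta=e^{2\pi i/p}$;
\item a prime $\ell\neq p$ unramified in $K$, and a place $v\mid\ell$ of $K$ at which $E$ has good reduction.
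\end{enumerate}
All but finitely many primes are suitable in (iii). Let $\alpha$ be the real $p$-th root of $\ell$, and define $c:G_K\to\bbZ/p\bbZ$ by $\sigma(\alpha)=\zeta^{c(\sigma)}\alpha$. Put
$$\theta_j=i+\zeta^j\alpha\quad(j\in\bbZ/p\bbZ),\qquad f(z)=\sum_{j\in\bbZ/p\bbZ}\theta_j\,x(z-jP).$$
We have $|\theta_j|^2=1+\alpha^2+2\alpha\sin(2\pi j/p)$. Since $\alpha>1$ and $p$ is odd, \emph{the absolute values $|\theta_j|$ are non-zero and pairwise distinct}. In particular $f$ has a double pole at each point $jP$, and it has no other poles.

Let $h$ be given by Lemma~\ref{belyi} for the set of finite critical values of $f$. For a positive integer $N$, define
$$\beta(z)=h(f(Nz)).$$
Multiplication by $N$ is unramified, so $\beta$ is a Belyi function on $E$.

\begin{lemma}\label{aut}
If $\rho$ is an automorphism of the curve $E$ with $\beta\circ\rho=\beta$, then $\rho=t_b$ for some $b\in E[N]$.
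\end{lemma}
\begin{proof}
Write $E(\bbC)=\bbC/\Lambda$, so that $x(u)=u^{-2}+O(1)$ near $u=0$. Then $\rho(z)=\varepsilon z+b$ with $\varepsilon\Lambda=\Lambda$, and hence $|\varepsilon|=1$. Since $h$ is a polynomial, say of degree $d$, the poles of $\beta$ are the points $z$ with $Nz=jP$ for some $j$. At such a point
$$\beta(z+u)=C\,\theta_j^{\,d}\,u^{-2d}+O(u^{-2d+1}),$$
where $C\neq0$ does not depend on the pole. The identity $\beta(z+u)=\beta(\rho(z)+\varepsilon u)$ shows that $\rho(z)$ is a pole whose leading coefficient has the same absolute value. As the $|\theta_j|$ are distinct, $Nz=jP$ implies $N\rho(z)=jP$.

The case $z=0$ gives $Nb=0$, and then the case $j=1$ gives $\varepsilon P=P$. If $\varepsilon\neq1$, the kernel of $\varepsilon-1$ on $\bbC/\Lambda$ has order $|\varepsilon-1|^2\leq4<p$ and cannot contain $P$. So $\varepsilon=1$.
\end{proof}

\begin{proposition}\label{cocycle}
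\begin{enumerate}[label=(\roman*)]
\item The absolute field of moduli of $(E,\beta)$ is contained in $K$.
\item If a number field $L\supset K$ is a field of definition of $(E,\beta)$, then there is a continuous map $a:G_L\to E[pN]$ such that for all $\sigma,\tau\in G_L$
\begin{equation}\label{lift}
a(\sigma\tau)=a(\sigma)+\sigma a(\tau),\qquad N a(\sigma)=c(\sigma)P.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
An element $\sigma\in G_K$ sends $\theta_j$ to $\theta_{j+c(\sigma)}$, so ${}^\sigma\! f(z)=f(z+c(\sigma)P)$. Choose $b_\sigma\in E$ with $Nb_\sigma=c(\sigma)P$. Since $h$ has rational coefficients,
$${}^\sigma\!\beta=\beta\circ t_{b_\sigma}.$$
This proves (i).

For (ii), let $\beta=\gamma\circ\psi$ with $\gamma:Y\to\bbP^1_L$ defined over $L$ and $\psi:E\to Y_{\algQ}$ an isomorphism. For $\sigma\in G_L$, the automorphism $\psi^{-1}\circ{}^\sigma\psi$ of $E$ satisfies
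$$\beta\circ(\psi^{-1}\circ{}^\sigma\psi)=\gamma\circ{}^\sigma\psi={}^\sigma\!\beta=\beta\circ t_{b_\sigma}.$$
By Lemma~\ref{aut} it is the translation by a point $a(\sigma)\in b_\sigma+E[N]$. This gives the second equality in \eqref{lift}. The first follows on applying $\sigma$ to ${}^\tau\psi=\psi\circ t_{a(\tau)}$. The map $a$ is continuous because $\psi$ is defined over a number field.
\end{proof}

\section{The main construction}
It remains to choose $N$ so that \eqref{lift} has no solution over extensions of small degree. Let $\bbF_q$ be the residue field of $v$, let $\widetilde E$ be the reduction of $E$ at $v$, and put $n_s=\#\widetilde E(\bbF_{q^s})$. \emph{We take for $N$ the highest power of $p$ that divides one of the numbers $n_1,\dots,n_{p-1}$.}

\begin{proposition}\label{bound}
With this choice of $N$, no extension $L\supset K$ of degree less than $p$ is a field of definition of $(E,\beta)$.
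\end{proposition}
\begin{proof}
Suppose that $L$ is one, and let $a:G_L\to E[pN]$ be as in Proposition~\ref{cocycle}. Choose a place $w\mid v$ of $L$ and use the notation of Section~\ref{local}. The ramification index $e$ and the residue degree $s$ of $w$ over $v$ are both less than $p$, and $Q=q^s$.

Normalize $w$ by $w(L^*)=\bbZ$. As $\ell$ is unramified in $K$, we have $w(\alpha)=e/p\notin\bbZ$. So some $\tau\in I$ moves $\alpha$, that is, $c(\tau)\neq0$. By \eqref{lift}, the point $R=a(\tau)$ satisfies
$$NR\neq0.$$

The group $E[pN]$ is a $p$-group, so $I$ acts trivially on it by Fact~\ref{good}. Hence the restriction of $a$ to $I$ is a homomorphism. Put $\tau'=\varphi\tau\varphi^{-1}\in I$. Applying $a$ to the equality $\tau'\varphi=\varphi\tau$, we get $a(\tau')+a(\varphi)=a(\varphi)+\varphi R$. But $a(\tau')=QR$ by Fact~\ref{tame}. Thus $\varphi R=QR$, and Fact~\ref{good} gives
$$0=\big(Q^2-(Q+1-n_s)Q+Q\big)R=Q\,n_sR.$$
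The order of $R$ is a power of $p$, and $p\nmid Q$. So this order divides $n_s$, and therefore it divides $N$. This contradicts $NR\neq0$.
\end{proof}

The main result now follows.

\begin{theorem}\label{main}
For every elliptic curve $E$ over $\algQ$ and every integer $m\geq 1$, there is a Belyi function $\beta:E\to\bbP^1_{\algQ}$ such that each field of definition $L$ of $(E,\beta)$ satisfies $[L:M^{abs}]\geq m$, where $M^{abs}$ is the absolute field of moduli of $(E,\beta)$.
\end{theorem}
\begin{proof}
Carry out the construction of Section~\ref{family} with $p\geq\max(m,5)$ and with $N$ as above. If $L$ is a field of definition, so is $KL$. Moreover $M^{abs}\subset K\cap L$ by Proposition~\ref{cocycle}(i). Proposition~\ref{bound} now yields
$$[L:M^{abs}]\geq[KL:K]\geq p\geq m.\qedhere$$
\end{proof}

\begin{remark}
Proposition~\ref{bound} is sharp: the formula for $\beta$ has coefficients in $K(\alpha)$, which has degree $p$ over $K$.
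\end{remark}

\textbf{A numerical example.} The curve $E:y^2+y=x^3-x^2$ has discriminant $-11$, and $P=(0,0)$ has order $p=5$. Take $K=\bbQ(i,\zeta)=\bbQ(e^{2\pi i/20})$ and $\ell=3$, so that $q=81$. The curve has $5$ points over $\bbF_3$, from which one computes
$$n_1=75,\qquad n_2=75\cdot89,\qquad n_3=75\cdot7104,\qquad n_4=75\cdot89\cdot6449.$$
Hence $N=25$. With $h$ as in Section~\ref{family}, the Belyi function
$$\beta(z)=h\Big(\sum_{j=0}^{4}\big(i+\zeta^j\sqrt[5]{3}\,\big)\,x(25z-jP)\Big)$$
has its absolute field of moduli inside $\bbQ(e^{2\pi i/20})$, and each of its fields of definition has degree at least $5$ over that field of moduli.

\end{document}
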